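\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LO}{\mathcal{LO}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Wr}{\,\mathrm{Wr}\,}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}


\begin{document}

\title{On groups with only Conradian orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a finitely presented left-orderable group whose left-orderings are all Conradian and which contains every recursively presented locally indicable group. Each of these groups can be embedded so that the orderings extending to the ambient group are exactly its Conradian ones. An arbitrary countable locally indicable group embeds in the same way in a finitely generated group.
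\end{abstract}

\bigskip

\noindent\textbf{\large Introduction}

\bigskip

A left-ordering $\preceq$ of a group $G$ is called \textit{Conradian}, or a \textit{$C$-ordering}, when $fg^2\succ g$ holds for any two positive elements $f,g$. These orderings form a closed subset $\CO(G)$ of the compact space $\LO(G)$ of all left-orderings. This subset is non-empty exactly when $G$ is locally indicable\footnote{That is, each non-trivial finitely generated subgroup of $G$ maps onto $\Z$.} \cite{conrad,brodskii}.

Comparing the two spaces is one of the main ways of studying $\LO(G)$. Rivas \cite{rivas} made the comparison when $\CO(G)$ is finite and non-empty. In that case, either $\LO(G)=\CO(G)$ and $G$ is one of the solvable groups classified by Tararin \cite[\S 5.2]{kopytov}, or $\LO(G)$ has no isolated point. Rivas and Tessera \cite{RT} later proved that $\LO(G)$ is finite or a Cantor set for every countable virtually solvable group. By \cite{rivas-conrad}, this dichotomy also holds for every countable group with $\LO(G)=\CO(G)$. Dynamically, a countable left-orderable group satisfies this equality when none of its actions on the line has crossed elements \cite{navas}.

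The familiar reasons for the equality all say that the group is small. Besides Tararin's groups, it holds for locally nilpotent groups \cite{ault,rhemtulla} and, more generally, for groups without non-Abelian free subsemigroups \cite{LMR}. Bludov, Glass and Rhemtulla found a bi-orderable example that is not locally nilpotent; see \cite[Problem 2.21]{BGKM}. Navas \cite{navas} asked which groups have only Conradian orderings, and he also asked whether such groups are locally residually nilpotent \cite[comment on Problem 2.21]{BGKM}. The second question has a small counterexample (see \S\ref{sec example}), but that leaves the general problem untouched. We put it in the following form.

\medskip

\noindent\textbf{Main Question:} If all the left-orderings of a left-orderable group are Conradian, what restrictions does this place on its subgroups?

\medskip

The subgroups must be locally indicable. If the group is finitely presented, its finitely generated subgroups must also be recursively presented. We prove that there are no further restrictions.

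\medskip

\noindent\textbf{Main Theorem:} \textit{There is a finitely presented left-orderable group $G$ with the following properties.}
\begin{enumerate}
\item[(i)] \textit{Every left-ordering of $G$ is Conradian.}
\item[(ii)] \textit{Every recursively presented locally indicable group $H$ embeds in $G$ in such a way that each $C$-ordering of $H$ extends to $G$.}
\end{enumerate}
\textit{Moreover, every countable locally indicable group $H$ embeds, with this extension property, in a four-generated left-orderable group satisfying} (i).

\medskip

Thus the image of the restriction map $\LO(G)\to\LO(H)$ is exactly $\CO(H)$. The finitely presented group of the theorem contains Thompson's group $F$ and all torsion-free one-relator groups. Although these include free groups, none of its actions on the line has crossed elements. We know of no earlier group with only Conradian orderings that contains a non-Abelian free subgroup. We also obtain simple examples, even with two conjugacy classes (Corollary \ref{cor simple}).

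The main step is that the Conrad inequality can be imposed by equations. We write down one finite system $S(f,g)$, depending on two parameters. Its solvability forces $fg^2\succ g$ in every left-ordering for which $f$ and $g$ are positive. On the other hand, it can be solved in a $C$-ordered extension of any $C$-ordered group. The system is assembled from Klein bottle relations, which are also what governs Tararin's groups.

The theorem has two limitations. The groups we obtain are not bi-orderable, and in general cannot be (\S\ref{sec example}), so Rhemtulla's questions about the bi-orderable case \cite[Problem 2.27]{BGKM} are not settled here. Nor do we address the question of \cite{RT} about isolated orderings on amenable groups.

In \S 1 we collect facts about extending $C$-orderings. In \S 2 we introduce the system $S(f,g)$ and solve it. In \S 3.1 we prove a Higman embedding theorem for locally indicable groups, and in \S 3.2 we deduce the Main Theorem. A small example is worked out in \S 3.3.

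%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

We write $[x,y]=xyx^{-1}y^{-1}$, and we say that $t$ \textit{inverts} $s$ if $tst^{-1}=s^{-1}$. For $h\neq id$ in a left-ordered group $H$, let $H^h$ be the smallest convex subgroup containing $h$, and let $H_h$ be the largest convex subgroup not containing $h$. The following statements come from \cite{conrad}, \cite{brodskii} and \cite[\S 3]{navas}, respectively.

\begin{thm}\label{teo conrad}
\begin{enumerate}
\item[(a)] In a $C$-ordered group $H$, for each $h\neq id$ there is a non-decreasing homomorphism $H^h\to\R$ with kernel $H_h$.
\item[(b)] A group has a $C$-ordering if and only if it is locally indicable.
\item[(c)] A left-ordering is Conradian provided that, for all positive $f,g$, there is some $n\geq1$ with $fg^n\succ g$.
\end{enumerate}
\end{thm}

Local indicability passes to subgroups, extensions, unrestricted direct products and directed unions. It also passes to free products, because the natural map from a free product to the direct product has free kernel.

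\subsection{Actions on the line}

A countable left-ordered group has a \textit{dynamical realization}. This is an action on $\R$ by increasing homeomorphisms in which $g\succ id$ if and only if $g(0)>0$; see \cite{navas}. We will use one elementary fact about such homeomorphisms.

\begin{lem}\label{lem klein}
Let $s,t$ be increasing homeomorphisms of $\R$ such that $t$ inverts $s$. For every $x\in\R$, the closed interval between $x$ and $t(x)$ contains a fixed point of $s$. In particular, $\Fix(t)\subseteq\Fix(s)$.
\end{lem}

\noindent\textit{Proof:} Since $st=ts^{-1}$, the numbers $s(x)-x$ and $s(t(x))-t(x)$ either both vanish or have opposite signs. Apply the intermediate value theorem. \hfill$\square$

\subsection{Basic constructions for extending $C$-orderings}

An injective homomorphism $H\to G$ between locally indicable groups will be called a \textit{$C$-embedding} if every $C$-ordering of $H$ is the restriction of a $C$-ordering of $G$. A composition of $C$-embeddings is a $C$-embedding. Given a sequence of $C$-embeddings $H_0\to H_1\to\cdots$, the map from $H_0$ to the direct limit is a $C$-embedding, since an ordering can be extended one step at a time.

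\begin{lem}\label{lem lex}
Let $\pi:G\to Q$ be a homomorphism, and suppose that $Q$ and $\ker\pi$ are $C$-ordered. Declare $g$ positive when $\pi(g)\succ id$, or when $g$ is a positive element of $\ker\pi$. This is a $C$-ordering of $G$. Consequently, in a locally indicable group, retracts and normal subgroups with locally indicable quotient are $C$-embedded.
\end{lem}

\noindent\textit{Proof:} The rule clearly defines a left-ordering. Let $f,g$ be positive and not both in $\ker\pi$. Then $\pi(g^{-1}fg^2)$ is positive. Indeed, it equals $\pi(f)$ or $\pi(g)$ if one of these is trivial, and otherwise we use the Conrad inequality in $Q$. The last assertion follows by applying this to the retraction or to the quotient map. \hfill$\square$

\medskip

Let $H\Wr\Z=H^{\Z}\rtimes\langle y\rangle$ be the unrestricted wreath product, with $(yxy^{-1})(n)=x(n-1)$. If $H$ is locally indicable, Lemma \ref{lem lex} shows that both the diagonal copy of $H$ and the copy at the coordinate $0$ are $C$-embedded. Each element $h$ of the diagonal copy is a commutator:
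\begin{equation}\label{eq commutator}
h=[x_h,y],\qquad\text{where } x_h(n)=h^n .
\end{equation}

We will need to keep track of presentations. For $\cO\subseteq\N$, an \textit{$\cO$-presentation} has a finite or countable list of generators, and its relators can be enumerated by an algorithm with oracle $\cO$. A group with such a presentation is \textit{$\cO$-presented}. So $\emptyset$-presented means recursively presented, and every countable group is $\cO$-presented for some $\cO$.

For a group $\Gamma$, let $\Gamma_C$ be the quotient of $\Gamma$ by the intersection of the kernels of all homomorphisms to locally indicable groups. It embeds in a product of locally indicable groups, so it is locally indicable. If $\cE$ is a set of equations with coefficients in $H$ and unknowns $X$, we put
$$H[\cE]=\langle H,X\mid\cE\rangle_C .$$

\begin{lem}\label{lem adjoin}
\begin{enumerate}
\item[(a)] An $\cO$-presentation of $\Gamma$ can be effectively enlarged to an $\cO$-presentation of $\Gamma_C$ on the same generators.
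\item[(b)] Let $H$ be locally indicable. Suppose that each $C$-ordering of $H$ extends to a $C$-ordering of some overgroup containing a solution of $\cE$. Then $H\to H[\cE]$ is a $C$-embedding.
\end{enumerate}
\end{lem}

\noindent\textit{Proof:} (a) The $C$-ordered groups are the models of finitely many first-order axioms. By Theorem \ref{teo conrad}(b), a word $w$ is trivial in $\Gamma_C$ exactly when $w=id$ is a consequence of these axioms and the relations of $\Gamma$. By G\"odel's completeness theorem, these words can be enumerated from an enumeration of the relations.

(b) A solution in a $C$-ordered overgroup $Q$ gives a homomorphism $\pi:H[\cE]\to Q$ which is the identity on $H$. Hence $H$ embeds in $H[\cE]$. The kernel of $\pi$ is locally indicable, so Lemma \ref{lem lex} extends the given ordering of $H$. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{On a system of equations that forces the Conrad inequality}

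Let $(\varepsilon_j,\varepsilon_j')$, for $j=1,2,3$, be the three pairs $(-1,1)$, $(1,-1)$, $(-1,-1)$. Given elements $f,g$ of a group, let $S(f,g)$ be the following system in the twelve unknowns $s_j,u_j,v_j,w_j$, where $i,j$ range over $\{1,2,3\}$:
\begin{gather}
s_is_j=s_js_i,\qquad fs_jf^{-1}=s_j^{\varepsilon_j},\qquad gs_jg^{-1}=s_j^{\varepsilon_j'},\label{S1}\\
s_ju_js_j^{-1}=u_j^{-1},\qquad s_jv_js_j^{-1}=v_j^{-1},\qquad s_jw_js_j^{-1}=w_j^{-1},\label{S2}\\
[f,g]=\prod_{j=1}^3 u_jv_jw_ju_j^{-1}v_j^{-1}w_j^{-1}.\label{S3}
\end{gather}
A group is \textit{$S$-closed} if it contains a solution of $S(f,g)$ for all of its elements $f,g$. Abelian groups are $S$-closed, since all unknowns may be taken trivial. Direct products and directed unions of $S$-closed groups are $S$-closed.

\begin{prop}\label{prop force}
Let $f,g$ be positive elements of a left-ordered group containing a solution of $S(f,g)$. Then $fg^2\succ g$. In particular, every left-ordering of an $S$-closed group is Conradian.
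\end{prop}

\noindent\textit{Proof:} Take a dynamical realization of the subgroup generated by $f$, $g$ and the solution. Let $L=\langle f,g\rangle$, and let $J$ be the convex hull of the orbit $L(0)$. This is an open interval in which $L$ has no global fixed point, and its finite endpoints are fixed by $L$. Every $L$-orbit in $J$ therefore accumulates at both ends of $J$.

Each $s_j$ is inverted by $f$ or by $g$. By Lemma \ref{lem klein}, it preserves $J$ and has a fixed point in $J$. By (\ref{S1}), the set $\Fix(s_j)$ is $L$-invariant, so it accumulates at both ends of $J$.

We claim that
$$Y=J\cap\Fix(s_1)\cap\Fix(s_2)\cap\Fix(s_3)$$
is non-empty. Suppose that $z\in J$ is fixed by $s_1,\ldots,s_{j-1}$. The monotone sequence $s_j^n(z)$ stays between two fixed points of $s_j$ lying in $J$, so it converges in $J$. Its limit is fixed by $s_1,\ldots,s_j$, because these elements commute. The claim follows by induction.

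The set $Y$ is closed in $J$ and $L$-invariant. By (\ref{S2}) and Lemma \ref{lem klein}, the elements $u_j,v_j,w_j$ fix $Y$ pointwise. By (\ref{S3}), the restrictions of $f$ and $g$ to $Y$ commute.

Let $\alpha$ be the largest point of $Y\cap(-\infty,0]$. For $h\in L$, the point $h(\alpha)$ is the largest point of $Y\cap(-\infty,h(0)]$. Hence $h\succeq id$ implies $h(\alpha)\geq\alpha$, and $h\preceq id$ implies $h(\alpha)\leq\alpha$. Since $f$ and $g$ are positive and do not both fix $\alpha$, we get
$$g^{-1}fg^2(\alpha)=fg(\alpha)>\alpha .$$
Therefore $g^{-1}fg^2\succ id$. \hfill$\square$

\bigskip

To solve the system we realize $C$-ordered groups as groups of isometries. The language below is a variant of that of generalized wreath products \cite{holland}.

A \textit{valued set} is a set $\Omega$, together with a totally ordered set $I$ and two maps $\delta:\Omega^2\to I\cup\{-\infty\}$ and $\lambda:\Omega^2\to\R$, subject to two conditions.
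\begin{enumerate}
\item[(V1)] The map $\delta$ is symmetric and $\delta(x,z)\leq\max\{\delta(x,y),\delta(y,z)\}$. Each of the conditions $\delta(x,y)=-\infty$ and $\lambda(x,y)=0$ is equivalent to $x=y$.
\item[(V2)] For $i\in I$, put $\lambda_i(x,y)=\lambda(x,y)$ if $\delta(x,y)=i$, and $\lambda_i(x,y)=0$ if $\delta(x,y)<i$. Whenever $\delta(x,y)\leq i$ and $\delta(y,z)\leq i$, we have
$$\lambda_i(x,z)=\lambda_i(x,y)+\lambda_i(y,z).$$
\end{enumerate}
Taking $z=x$ shows that $\lambda$ is antisymmetric. We denote by $\Aut(\Omega)$ the group of permutations preserving $\delta$ and $\lambda$. An \textit{open ball} of radius $i$ is a set of the form $\{y\mid\delta(x,y)<i\}$.

\begin{lem}\label{lem valued}
Let $\Omega$ be a valued set.
\begin{enumerate}
\item[(a)] Suppose that $\Omega$ is partitioned into open balls, possibly of different radii. A permutation that preserves each of these balls, and preserves $\delta$ and $\lambda$ inside each of them, belongs to $\Aut(\Omega)$.
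\item[(b)] Let $L\leq\Aut(\Omega)$ be generated by a finite set $T$, and let $x$ be a point not fixed by $L$. Put $i=\max_{t\in T}\delta(x,tx)$. Then $\varphi(h)=\lambda_i(x,hx)$ defines a non-zero homomorphism $L\to\R$. If $\delta(x,y)\leq i$, then replacing $x$ by $y$ changes neither $i$ nor $\varphi$.
\item[(c)] For each $x_0\in\Omega$, the group $\Aut(\Omega)$ has a $C$-ordering in which every $h$ with $\lambda(x_0,hx_0)>0$ is positive.
\end{enumerate}
\end{lem}

\noindent\textit{Proof:} (a) If $\delta(x,x')<\delta(x,y)$, then (V1) and (V2) give $\delta(x',y)=\delta(x,y)$ and $\lambda(x',y)=\lambda(x,y)$. So, for points in two different balls of the partition, the values of $\delta$ and $\lambda$ depend only on the two balls.

(b) By (V1), we have $\delta(x,hx)\leq i$ for every $h\in L$. By (V2),
$$\varphi(hk)=\lambda_i(x,hx)+\lambda_i(hx,hkx)=\varphi(h)+\varphi(k),$$
and $\varphi$ is non-zero on some element of $T$. If $\delta(x,y)\leq i$, then $\delta(y,hy)\leq i$ and
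$$\lambda_i(y,hy)=\lambda_i(y,x)+\lambda_i(x,hx)+\lambda_i(hx,hy)=\varphi(h).$$
This gives the last assertion.

(c) By (b), the group $\Aut(\Omega)$ is locally indicable. Choose a $C$-ordering of the stabilizer of $x_0$. Call $h$ positive if it is a positive element of this stabilizer, or if $\lambda(x_0,hx_0)>0$. For $h\neq id$, exactly one of $h,h^{-1}$ is positive.

Let $h,k$ be positive and not both in the stabilizer, and apply (b) to $T=\{h,k\}$ and $x_0$. The numbers $\varphi(h)$ and $\varphi(k)$ are non-negative and not both zero. Hence $\varphi(hk)=\varphi(k^{-1}hk^2)>0$, so $hk$ and $k^{-1}hk^2$ are positive. \hfill$\square$

\begin{prop}\label{prop solve}
Let $H$ be a $C$-ordered group and let $f,g\in H$. The ordering extends to a $C$-ordering of an overgroup of $H$ that contains a solution of $S(f,g)$.
\end{prop}

\noindent\textit{Proof:} Put $L=\langle f,g\rangle$ and $c=[f,g]$. We may assume that $L$ is non-trivial.

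\medskip

\noindent\underline{Step 1.} \textit{The overgroup.} Let $I=\{H^h\mid h\neq id\}$, ordered by inclusion. For each $i\in I$, fix a homomorphism $\tau_i:i\to\R$ as in Theorem \ref{teo conrad}(a). For $x\neq y$ in $H$, put
$$\delta(x,y)=H^{x^{-1}y},\qquad\lambda(x,y)=\tau_{\delta(x,y)}(x^{-1}y).$$
This makes $H$ a valued set, on which left translations are automorphisms.

We insert two integer coordinates just below each level $i$. Let
$$\Omega=H\times\Z^{(I)}\times\Z^{(I)},$$
where $\Z^{(I)}$ is the group of finitely supported families, with basis $(1_i)_{i\in I}$. Order $I\times\{0,1,2\}$ lexicographically. For distinct points $p=(x,m,n)$ and $p'=(x',m',n')$, let $\tilde\delta(p,p')$ be the largest of the pairs
$$(\delta(x,x'),2)\ \text{ if }x\neq x',\qquad(i,1)\ \text{ with }m_i\neq m_i',\qquad(i,0)\ \text{ with }n_i\neq n_i'.$$
According to the kind of this largest pair, let $\tilde\lambda(p,p')$ be $\lambda(x,x')$, $m_i'-m_i$ or $n_i'-n_i$. Then $\Omega$ is a valued set. Translations of the last two factors are automorphisms, and $H$ embeds in $\Aut(\Omega)$ by acting on the first factor.

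Apply Lemma \ref{lem valued}(c) at the point $(id,0,0)$. It gives a $C$-ordering of $\Aut(\Omega)$ that extends the ordering of $H$. We will solve $S(f,g)$ in $\Aut(\Omega)$.

\medskip

\noindent\underline{Step 2.} \textit{Types and signs.} For $x\in H$, put
$$\ell(x)=\max\{\delta(x,fx),\delta(x,gx)\},\qquad B(x)=\{y\in H\mid\delta(x,y)\leq\ell(x)\}.$$
By Lemma \ref{lem valued}(b), the sets $B(x)$ are $L$-invariant and form a partition of $H$. On each piece $B$, the function $\ell$ has a constant value $i$. Moreover, there is a non-zero homomorphism $\varphi_B:L\to\R$ with $\lambda_i(x,hx)=\varphi_B(h)$ for all $x\in B$ and $h\in L$.

The group $\varphi_B(L)$ is non-trivial and free Abelian, so we may choose a surjective homomorphism $\chi_B:\varphi_B(L)\to\{\pm1\}$. The pair $(\chi_B\varphi_B(f),\chi_B\varphi_B(g))$ equals $(\varepsilon_j,\varepsilon_j')$ for exactly one $j$. We call $j$ the \textit{type} of the points of $B$.

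Choose a point $x_B\in B$ and a function $e_B:\R\to\{\pm1\}$ such that $e_B(r+r')=\chi_B(r')e_B(r)$ for $r\in\R$ and $r'\in\varphi_B(L)$. For $x\in B$, put $e(x)=e_B(\lambda_i(x_B,x))$. By (V2),
\begin{equation}\label{eq sign}
e(hx)=\chi_B\varphi_B(h)\,e(x)\qquad\text{for }h\in L.
\end{equation}
If $\delta(x,x')<\ell(x)$, then $x$ and $x'$ have the same type and the same values of $\ell$ and $e$. Since $\varphi_B(c)=0$, this applies to $x'=c^kx$ for every $k\in\Z$.

For $\nu\in\{0,1,2\}$, call \textit{$\nu$-cell} of $p=(x,m,n)$ the open ball of radius $(\ell(x),\nu)$ around $p$. For each $\nu$, the $\nu$-cells partition $\Omega$. The type, $\ell(x)$ and $e(x)$ are constant on each $2$-cell. The integer $m_{\ell(x)}$ is constant on each $1$-cell, and $n_{\ell(x)}$ is constant on each $0$-cell. The element $c$ preserves every $0$-cell.

\medskip

\noindent\underline{Step 3.} \textit{The solution.} Define permutations $s_j,a_j,b_j$ of $\Omega$ as follows. They fix $(x,m,n)$ if $x$ is not of type $j$. If $x$ has type $j$ and $i=\ell(x)$, then
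\begin{align*}
s_j(x,m,n)&=(x,\ m+e(x)1_i,\ n),\\
a_j(x,m,n)&=(x,\ m,\ n+1_i),\\
b_j(x,m,n)&=(c^{n_i}x,\ m,\ n).
\end{align*}
The maps $s_j$ and $a_j$ preserve each $2$-cell and act on it by a translation. The map $b_j$ preserves each $0$-cell and acts on it by a power of $c$. By Lemma \ref{lem valued}(a), all three belong to $\Aut(\Omega)$.

The maps $s_1,s_2,s_3$ have disjoint supports, so they commute. For $h\in L$ and $x\in B$ of type $j$, formula (\ref{eq sign}) gives
$$hs_jh^{-1}(x,m,n)=\big(x,\ m+\chi_B\varphi_B(h)\,e(x)1_i,\ n\big).$$
This proves (\ref{S1}).

Next, on points of type $j$, the commutator $b_ja_jb_j^{-1}a_j^{-1}$ fixes $m$ and $n$, and sends $x$ to $c^{n_i}c^{1-n_i}x=cx$. On the other points it is the identity. Therefore
\begin{equation}\label{eq c}
c=[b_1,a_1]\,[b_2,a_2]\,[b_3,a_3].
\end{equation}

The group $\langle a_j,b_j\rangle$ preserves each $1$-cell and commutes with $s_j$. For $y,z$ in this group, let $(y\,|\,z)$ act as $y$ on the points where $m_{\ell(x)}$ is even, and as $z$ on those where it is odd. By Lemma \ref{lem valued}(a), this is an automorphism of $\Omega$. On points of type $j$ the map $s_j$ changes the parity of $m_{\ell(x)}$, so it conjugates $(y\,|\,z)$ to $(z\,|\,y)$. Hence the elements
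$$u_j=(b_j\,|\,b_j^{-1}),\qquad v_j=(a_j\,|\,a_j^{-1}),\qquad w_j=\big((a_jb_j)^{-1}\,|\,a_jb_j\big)$$
satisfy (\ref{S2}). Finally,
$$u_jv_jw_j=\big([b_j,a_j]\,|\,id\big),\qquad u_j^{-1}v_j^{-1}w_j^{-1}=\big(id\,|\,[b_j,a_j]\big).$$
The product of these two elements is $[b_j,a_j]$, so (\ref{S3}) follows from (\ref{eq c}). \hfill$\square$

\begin{thm}\label{teo closure}
Every $\cO$-presented locally indicable group $H$ has a $C$-embedding in an $\cO$-presented group $\widehat H$ that is perfect and $S$-closed.
\end{thm}

\noindent\textit{Proof:} Put $H_0=H$ and $H_{n+1}=H_n[\cE_n]$, where $\cE_n$ is the following countable family of systems, with disjoint sets of unknowns. For each pair of words $f,g$ in the generators of $H_n$, it contains a copy of $S(f,g)$. For each word $h$, it contains an equation $h=[x,y]$.

Fix a $C$-ordering of $H_n$. Using Proposition \ref{prop solve} and formula (\ref{eq commutator}), we can solve these systems one after another in an increasing sequence of $C$-ordered overgroups. The union of the sequence is $C$-ordered and contains a solution of $\cE_n$. By Lemma \ref{lem adjoin}(b), the map $H_n\to H_{n+1}$ is a $C$-embedding.

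The direct limit $\widehat H$ is perfect and $S$-closed, and $H\to\widehat H$ is a $C$-embedding. By Lemma \ref{lem adjoin}(a), the presentations of the groups $H_n$ are produced effectively, uniformly in $n$. Their union is an $\cO$-presentation of $\widehat H$. \hfill$\square$

\begin{cor}\label{cor simple}
Every countable locally indicable group embeds in a countable left-orderable group that has exactly two conjugacy classes and only Conradian orderings.
\end{cor}

\noindent\textit{Proof:} By \cite{howie}, a one-relator product of locally indicable groups is locally indicable if the relator is cyclically reduced of length at least two and is not a proper power. So, if $K$ is locally indicable and $x,y\in K$ are non-trivial, the HNN extension $\langle K,t\mid txt^{-1}=y\rangle$ is locally indicable. By countably many such extensions we can make all non-trivial elements of a countable $K$ conjugate.

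Start from a non-trivial group containing the given one, and alternate this operation with Theorem \ref{teo closure}. The union is locally indicable and $S$-closed, and has two conjugacy classes. Now apply Proposition \ref{prop force}. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The general case}

A non-trivial perfect locally indicable group is never finitely generated, so Theorem \ref{teo closure} does not yet give the Main Theorem. We will embed $\widehat H$ in a larger group, and then rule out the new orderings that this might create.

\subsection{A technical proposition}

Bludov and Glass \cite{BG} proved Higman's embedding theorem within the class of left-orderable groups. We need a version for locally indicable groups that preserves $C$-orderings. The proof combines three classical tools: the two-generator embedding of \cite{NN}, Mihailova's fibre product \cite{mihailova}, and Higman's ``rope trick'' \cite[Chapter IV]{LS}.

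\begin{prop}\label{prop higman}
Let $H$ be a locally indicable group.
\begin{enumerate}
\item[(a)] If $H$ is $\cO$-presented, it has a $C$-embedding in a two-generated $\cO$-presented group.
\item[(b)] If $H$ is recursively presented, it has a $C$-embedding in a finitely presented group.
\end{enumerate}
\end{prop}

\noindent\textit{Proof:} (a) Let $h_1,h_2,\ldots$ be the generators of $H$. Consider the following system $\cE$ in two unknowns $a,b$:
$$h_i=\big[\,b^{-2^i}ab^{2^i},\ b^{-1}ab\,\big],\qquad i\geq1 .$$
Embed $H$ diagonally in $H'=H\Wr\Z$, and write $h_i=[x_i,y]$ as in (\ref{eq commutator}). Then embed $H'$ at the coordinate $0$ of $H'\Wr\Z$. Both maps are $C$-embeddings.

Let $b$ be the shift of this second wreath product. Define $a\in (H')^{\Z}$ by $a(1)=y$, by $a(2^i)=x_i$ for $i\geq1$, and by $a(n)=id$ elsewhere. The supports of $b^{-2^i}ab^{2^i}$ and $b^{-1}ab$ lie in $\{2^p-2^i\mid p\geq0\}$ and $\{2^q-1\mid q\geq0\}$. These sets meet only at $0$, where the two functions take the values $x_i$ and $y$. Thus $a,b$ solve $\cE$. By Lemma \ref{lem adjoin}, the group $H[\cE]$, which is generated by $a$ and $b$, has the required properties.

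\medskip

(b) By (a), we may assume that $H=F/R$, where $F$ is free on $a,b$. Higman's theorem \cite{higman} says that a finitely generated recursively presented group embeds in a finitely presented one. So $H$ embeds in a finitely presented group $F_1/R_1$. After adding two generators, we may assume that $a,b$ belong to the finite basis of the free group $F_1$, and that $F\cap R_1=R$.

In $K=F_1\times F_1$, consider the subgroup
$$P=\{(x,y)\mid x^{-1}y\in R_1\}.$$
It is generated by the diagonal and the elements $(r,id)$, where $r$ runs over a finite set of defining relators. In particular it is finitely generated. If we identify $F$ with $F\times\{id\}$, then $F\cap P=R$.

The HNN extension $J=\langle K,t\mid tpt^{-1}=p,\ p\in P\rangle$ is finitely presented. By Britton's lemma, its subgroup $A=\langle F,tFt^{-1}\rangle$ is the free product of $F$ and $tFt^{-1}$ amalgamated over $R$. So there is a homomorphism $\psi:A\to H$ that is the quotient map on $F$ and is trivial on $tFt^{-1}$. Form the HNN extension
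$$E=\big\langle J\times H,\ q\ \big|\ q(x,id)q^{-1}=(x,\psi(x)),\ x\in A\big\rangle .$$

We first check that $E$ is finitely presented. Let $\bar a,\bar b$ be the generators of $H$. Keep the relations of $J$ and the relations saying that $\bar a,\bar b$ commute with the generators of $J$. Keep also the four relations saying that conjugation by $q$ sends $a,b$ to $a\bar a,b\bar b$ and fixes $tat^{-1},tbt^{-1}$. For $r\in R$ we have $r(a,b)=t\,r(a,b)\,t^{-1}$ in $J$. Conjugating both sides by $q$ gives $r(a,b)\,r(\bar a,\bar b)=r(a,b)$. So the relations of $H$ follow from the finitely many that we kept.

It remains to show that $H\to E$ is a $C$-embedding. The kernel of the retraction $J\to K$ that kills $t$ acts freely on the Bass--Serre tree, so it is free \cite{serre}. Hence $J$ is locally indicable. For the same reason, so is
$$J'=\langle J,q\mid qxq^{-1}=x,\ x\in A\rangle .$$
Killing $H$ defines a homomorphism $\pi:E\to J'$. Its kernel meets $J\times H$ in $H$, and meets the two associated subgroups trivially. By Bass--Serre theory, $\ker\pi$ is a free product of a free group and of conjugates of $H$, one of which may be taken to be $H$ itself. Thus $\ker\pi$ is locally indicable and retracts onto $H$. It follows that $E$ is locally indicable, and Lemma \ref{lem lex} shows that $H\to\ker\pi\to E$ is a $C$-embedding. \hfill$\square$

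\medskip

The next corollary follows the construction of a universal torsion-free group in \cite{chiodo}.

\begin{cor}\label{cor universal}
For each $\cO$ there is a two-generated, $\cO$-presented, locally indicable group in which every $\cO$-presented locally indicable group has a $C$-embedding. For $\cO=\emptyset$, there is also a finitely presented locally indicable group with this property.
\end{cor}

\noindent\textit{Proof:} List the algorithms with oracle $\cO$ that enumerate words in a fixed countable alphabet, and let $\Gamma_1,\Gamma_2,\ldots$ be the groups they present. The direct sum $\bigoplus_k(\Gamma_k)_C$ is locally indicable, and it is $\cO$-presented by Lemma \ref{lem adjoin}(a). Every $\cO$-presented locally indicable group is isomorphic to one of the summands, and summands are retracts. Apply Proposition \ref{prop higman} to this direct sum. \hfill$\square$

\subsection{Proof of the Main Theorem}

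For the first assertion, take $\cO=\emptyset$ and let $U$ be the finitely presented group of Corollary \ref{cor universal}. For the second, choose $\cO$ so that $H$ is $\cO$-presented, and let $U$ be the two-generated group of that corollary. In both cases it is enough to find a $C$-embedding of $U$ in a group $G$ satisfying (i), with the required finiteness property.

By Theorem \ref{teo closure}, the group $\widehat U$ is $\cO$-presented, so it has a $C$-embedding back into $U$. Let $D\leq U$ be its image. We obtain a $C$-embedding $\theta:U\to U$ with
$$\theta(U)\leq D\leq U,$$
where $D$ is perfect and $S$-closed. We now form an ascending HNN extension, as Baumslag, Dyer and Miller did in \cite{BDM} with a group containing an acyclic overgroup of itself. Here one more Klein bottle relation is needed, to control the stable letter.

Let $\Lambda=(U\times U)\rtimes\langle\sigma\rangle$, where $\sigma$ has infinite order and exchanges the two factors. The formulas $(x,y)\mapsto(\theta(x),\theta(y))$ and $\sigma\mapsto\sigma^{-1}$ define an injective endomorphism of $\Lambda$. Let $G$ be the corresponding ascending HNN extension:
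$$G=\big\langle\Lambda,\ \tau\ \big|\ \tau(x,y)\tau^{-1}=(\theta(x),\theta(y)),\ \ \tau\sigma\tau^{-1}=\sigma^{-1}\big\rangle .$$
This group is generated by $U\times\{id\}$, $\sigma$ and $\tau$. So it is four-generated when $U$ is two-generated, and it is finitely presented when $U$ is. Put
$$N=\bigcup_{n\geq0}\tau^{-n}(U\times U)\tau^n=\bigcup_{n\geq0}\tau^{-n}(D\times D)\tau^n,\qquad M=N\rtimes\langle\sigma\rangle .$$
Then $G=M\rtimes\langle\tau\rangle$. The subgroup $N$ is normal in $G$, and $G/N$ is the Klein bottle group.

\medskip

\noindent\underline{Claim 1:} The group $G$ is locally indicable, and $U\to G$ is a $C$-embedding.

\medskip

We have $N=N_1\times N_1$, where $N_1$ is the direct limit of the sequence $U\to U\to\cdots$ given by $\theta$. Hence $N$ and $G$ are locally indicable. The map $U\to N_1$ is a $C$-embedding because $\theta$ is one. The maps $N_1\to N\to G$ are $C$-embeddings by Lemma \ref{lem lex}.

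\medskip

\noindent\underline{Claim 2:} The subgroup $N$ is generated by elements that $\sigma$ inverts.

\medskip

For $x\in D$, the element $(x,x^{-1})$ is inverted by $\sigma$. Moreover,
$$(x,x^{-1})\,(y,y^{-1})\,\big((yx)^{-1},yx\big)=([x,y],id),$$
and the same holds with the two factors exchanged. Since $D$ is perfect, the elements $(x,x^{-1})$ generate $D\times D$. Their conjugates by $\tau^{-n}$ are inverted by $\tau^{-n}\sigma\tau^n=\sigma^{\pm1}$, hence by $\sigma$. The claim follows.

\medskip

Now let $\preceq$ be an arbitrary left-ordering of $G$.

\medskip

\noindent\underline{Claim 3:} If $k\neq0$ and $m\in M$, then $\tau^km$ has the same sign as $\tau^k$.

\medskip

Take a dynamical realization of $\preceq$, and let $T$ be the component of $\R\setminus\Fix(\sigma)$ containing $0$. By Claim 2 and Lemma \ref{lem klein}, the group $M$ fixes $\Fix(\sigma)$ pointwise, so it preserves $T$. The element $\tau$ permutes the components of $\R\setminus\Fix(\sigma)$, and Lemma \ref{lem klein} shows that $\tau(0)\notin T$. Therefore the intervals $\tau^k(T)$, for $k\in\Z$, are pairwise disjoint. The points $\tau^km(0)$ and $\tau^k(0)$ both lie in $\tau^k(T)$, so they are on the same side of $0$.

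\medskip

\noindent\underline{Claim 4:} The restriction of $\preceq$ to $M$ is Conradian.

\medskip

Since $\sigma^2$ centralizes $N$, the group $M$ contains $M_0=N\times\langle\sigma^2\rangle$ with index two. The group $N$ is an increasing union of copies of $D\times D$, so $N$ and $M_0$ are $S$-closed. We pass from $M_0$ to $M$ by the finite index argument of \cite{RR}.

Suppose that $f,g\in M$ are positive and that $fg^n\preceq g$ for all $n\geq1$. Then
$$f^2g^4\preceq fg\preceq g\prec g^2 .$$
This contradicts Proposition \ref{prop force}, applied to the positive elements $f^2,g^2$ of $M_0$. The claim follows from Theorem \ref{teo conrad}(c).

\medskip

By Claim 3, the ordering $\preceq$ is obtained as in Lemma \ref{lem lex} from an ordering of $G/M\simeq\Z$ and from its restriction to $M$. By Claim 4 and that lemma, it is Conradian. Together with Claim 1, this proves the Main Theorem. \hfill$\square$

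\subsection{An illustrative example}\label{sec example}

The two layers of inversions used above can already be seen in a very small group. Consider the Baumslag--Solitar group $H=\langle a,b\mid bab^{-1}=a^2\rangle$. Its elements are the products $a^rb^n$, with $r\in\Z[1/2]$ and $n\in\Z$, and they act on the line by $x\mapsto2^nx+r$. It has four $C$-orderings, and a Cantor set of left-orderings \cite{rivas}. It embeds in
$$G=\langle a,\sigma,b\mid\sigma a\sigma^{-1}=a^{-1},\ \ b\sigma b^{-1}=\sigma^{-1},\ \ bab^{-1}=a^2\rangle ,$$
which is an ascending HNN extension of the Klein bottle group $\langle a,\sigma\rangle$.

The subgroups $\Z[1/2]\lhd\Z[1/2]\rtimes\langle\sigma\rangle\lhd G$ exhibit $G$ as one of Tararin's groups. It has eight left-orderings, given by the signs of $a$, $\sigma$ and $b$, and all of them are Conradian. Their restrictions to $H$ are exactly the four $C$-orderings of $H$. Since $a=[b,a]$, the group $H$ is not residually nilpotent. So $G$ answers in the negative the second question of Navas quoted in the Introduction.

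The same group $H$ shows that the ambient group in the Main Theorem cannot be made bi-orderable, even when $H$ is. Let $\Gamma$ be a group containing $H$, with a bi-invariant ordering $\preceq$. After reversing it if necessary, we may assume that $a\prec id$. Conjugation preserves $\preceq$. So we get a left-ordering $\preceq'$ of $\Gamma$ by declaring $h$ positive when $hbh^{-1}\succ b$, or when $h$ commutes with $b$ and $h\succ id$.

For $h=a^rb^n$ we have $hbh^{-1}=a^{-r}b$. Hence, for $h,h'\in H$, the inequality $h(0)<h'(0)$ in the affine action implies $h\prec'h'$. Take $f(x)=(x+1)/4$ and $g(x)=1+x/2$. Both are $\preceq'$-positive, while
$$fg^2(0)=5/8<1=g(0).$$
Thus every bi-orderable group containing $H$ has a left-ordering that is not Conradian.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
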